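# LEARNING COEFFICIENTS OF FACTOR ANALYSIS MODELS

Claude

*Autonomous unpublished manuscript*

For the factor analysis model with $p$ observed and $k$ hidden variables, we determine the learning coefficient and its multiplicity at a generic covariance matrix with $r\le k$ factors, for all $p$, $k$ and $r$. These two numbers give the logarithm of the marginal likelihood up to a stochastically bounded term. The result is derived from a general formula that expresses the learning coefficient through matrix ranks. The formula applies whenever the error covariance matrix ranges over a quadratic subspace, for instance, over block-diagonal matrices.

**1. Introduction.** The basic question of factor analysis is how many hidden variables are needed to explain the dependence among observed ones. In the model with $k$ factors, a normal random vector in $\mathbb R^p$ has covariance matrix $\Sigma=\Omega+\Lambda\Lambda^T$, where $\Omega$ is diagonal and positive definite and $\Lambda$ is a $p\times k$-matrix. All $(k+1)\times(k+1)$-minors of $\Sigma$ that avoid the diagonal then vanish. Drton, Massam and Olkin [7] computed the moments of such minors for a Wishart matrix in order to assess hidden variable models without working with their likelihood. The minors that vanish in a general graphical model were later characterized in [16].

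A further difficulty appears when different values of $k$ are compared. If the true covariance matrix $\Sigma_0$ requires only $r<k$ factors, then the gradients of the minors vanish, the Fisher information degenerates and standard asymptotics fail [5]. A Bayesian comparison rests on the marginal likelihood $L_n$ of a sample of size $n$, that is, the integral of the likelihood function $L$ against a prior. By Watanabe's theory [17],

$$\log L_n=\log L(\Sigma_0)-\ell\log n+(m-1)\log\log n+O_p(1).\tag{1.1}$$

In a regular model, the *learning coefficient* $\ell$ is half the dimension, the *multiplicity* $m$ is one, and (1.1) leads to the Bayesian information criterion. In a singular model, $\ell$ and $m$ are defined through a resolution of singularities and are rarely known.

Aoyagi and Watanabe [2] found these numbers for reduced rank regression, and Drton, McCormack and Windisch [8] treat probabilistic principal component analysis. For factor analysis, Drton and Plummer [9] based their singular information criterion on a table of values for $p=6$. The closest earlier work is that of Drton et al. [6], who prove a general upper bound on $\ell$ and obtain exact values in special cases, such as diagonal $\Sigma_0$. To our knowledge, the general case has remained open. It calls for a lower bound, and thus for control of the singularities at all parameters that represent $\Sigma_0$.

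In this paper we show that for all $0\le r\le k\le p$ and generic $\Sigma_0$ with $r$ factors,

$$\ell=\tfrac14\min\{\,p(p+1),\ p(k+2)+r(p-k+1)\,\},\tag{1.2}$$

and we determine $m$ in every case. The second term in the minimum is the upper bound of [6]. Our approach treats the true loadings as additional variables. The problem then concerns a difference of two Wishart matrices, whose singularities can be analyzed by induction on two ranks.

In Section 2, we define the models and their learning coefficients. Section 3 contains the induction. In Section 4, we deduce the general rank formula and evaluate it for factor analysis and for block-diagonal errors, a class that includes the model of [7], Section 2. In Section 5, a bound on singular Wishart distributions replaces genericity by an explicit condition on minors when $p>k+r$ and $p\ge k+2$. We conclude in Section 6. The Appendix contains the proofs of two lemmas.

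**2. Marginal likelihood and hidden variables.** Let $N=p(p+1)/2$ and $c=p-k$. Matrix norms are operator norms. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive constant factors.

A linear space $\mathcal D$ of symmetric $p\times p$-matrices is *quadratic* if it contains the identity and the square of each of its elements [11, 14]. It is then closed under the product $A\circ B=(AB+BA)/2$. Hence, together with $A$ and $B$, it contains all polynomials in $A$ as well as $ABA=2A\circ(A\circ B)-A^2\circ B$. Examples are the diagonal matrices, the block-diagonal matrices for a given partition, and the multiples of the identity.

Fix a quadratic space $\mathcal D$. We study the model of distributions $\mathcal N_p(0,\Sigma(\theta))$ with

$$\Sigma(\theta)=\Omega+\Lambda\Lambda^T,\qquad \theta\in\Theta=\{(\Omega,\Lambda)\in\mathcal D\times\mathbb R^{p\times k}:\Omega\succ0\}.$$

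The true covariance matrix is $\Sigma_0=\Omega_0+\Lambda_0\Lambda_0^T$ with $\Lambda_0\in\mathbb R^{p\times r}$ and $0\le r\le k\le p$. One parameter that represents it is $\theta_0=(\Omega_0,(\Lambda_0,0))$. A statement holds for *generic* $\Sigma_0$ if it holds for all positive definite $\Omega_0\in\mathcal D$ and all $\Lambda_0$ outside a proper algebraic set. For $r=0$ there is no exception.

A vector-valued real analytic map $f$ has *order* $(\lambda,m)$ at a zero $x$ if, for every sufficiently small neighborhood $O$ of $x$,

$$\operatorname{vol}\{x'\in O:\|f(x')\|\le\varepsilon\}\asymp\varepsilon^{\lambda}|\log\varepsilon|^{m-1}\qquad(\varepsilon\to0).$$

The order always exists, and a polynomial map has only finitely many different orders; see [13, 17] and Section A.1. The number $\lambda$ is known as the real log canonical threshold. We call $(\lambda,m)$ *smaller* than $(\lambda',m')$ if $\lambda<\lambda'$, or if $\lambda=\lambda'$ and $m>m'$. Three properties are immediate from the definition.

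- (a) The order is unchanged by an analytic change of coordinates, by passing to $f'$ with $\|f'\|\asymp\|f\|$, and by adding variables on which $f$ does not depend.
- (b) If $y\in\mathbb R^j$, then $(y,x)\mapsto(y,f(x))$ has order $(\lambda+j,m)$.
- (c) No zero sufficiently close to $x$ has smaller order than $x$. On a compact set, the volume of $\{\|f\|\le\varepsilon\}$ is at most of the size given by the smallest order of a zero in that set.

DEFINITION 2.1. Let $(2\ell,m)$ be the smallest order of the map $\theta\mapsto\Sigma(\theta)-\Sigma_0$ among its zeros in $\Theta$. Then $\ell$ is the *learning coefficient* and $m$ its *multiplicity*. We say that $\theta_0$ is *extremal* if no zero of this map in $\mathcal D\times\mathbb R^{p\times k}$ has smaller order than $\theta_0$.

Extremality will hold in all our explicit results. It allows us to obtain (1.1) without assuming that the prior has compact support.

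LEMMA 2.2. *If $\theta_0$ is extremal and the prior has a bounded, continuous and positive density on $\Theta$, then (1.1) holds.*

PROOF. The set $\{\theta\in\Theta:\|\Sigma(\theta)-\Sigma_0\|\le1\}$ is bounded because $\Omega,\Lambda\Lambda^T\preceq\Sigma(\theta)$. By (c) and extremality, the prior probability $\Pi(\varepsilon)$ of $\{\|\Sigma(\theta)-\Sigma_0\|\le\varepsilon\}$ satisfies $\Pi(\varepsilon)\asymp\varepsilon^{2\ell}|\log\varepsilon|^{m-1}$.

Let $S$ be the sample covariance matrix. Then
$$\log L(S)-\log L(\Sigma)=\tfrac n2\{\operatorname{tr}(\Sigma^{-1}S)-\log\det(\Sigma^{-1}S)-p\}.$$
Consider the event $\|S-\Sigma_0\|\le Kn^{-1/2}$, for fixed $K$ and large $n$. On this event, the difference is bounded when $\|\Sigma-\Sigma_0\|\le n^{-1/2}$. For all $\Sigma$ it is at least $\eta n\min(1,\|\Sigma-\Sigma_0\|^2)-K'$, with constants $\eta,K'>0$. Integration over dyadic shells gives $L_n/L(S)\asymp\Pi(n^{-1/2})$. The claim follows because $\sqrt n\|S-\Sigma_0\|$ and $\log L(S)-\log L(\Sigma_0)$ are $O_p(1)$. □

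The next lemma permits us to let the true loadings vary. It is a real version of a standard fact about restriction to a generic fiber ([12], Section 9.5) and is proven in the Appendix.

LEMMA 2.3. *Let $f(v,w)$ be a polynomial map that is not identically zero. For all $w$ outside a proper algebraic set and all zeros $v$ of $f(\cdot,w)$, the order of $f(\cdot,w)$ at $v$ equals the order of $f$ at $(v,w)$.*

**3. Differences of Wishart matrices.** Put $D=\Omega_0-\Omega$, $X=(\Lambda,\Lambda_0)$ and $J=\operatorname{diag}(I_k,-I_r)$. Then $\Sigma(\theta)-\Sigma_0$ is equal to

$$F(D,X)=XJX^T-D.\tag{3.1}$$

We regard $F$ as a map on all of $\mathcal D\times\mathbb R^{p\times(k+r)}$. If $X$ has independent standard normal entries, then $XJX^T$ is the difference of two independent Wishart matrices, and the orders of $F$ describe how likely this difference is to fall close to $\mathcal D$. Rank considerations for $\Lambda\Lambda^T-\Lambda_0\Lambda_0^T$ are familiar from the study of identifiability [1, 3].

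For a zero $x=(D,X)$ of $F$, define

$$u=p-\operatorname{rank}(D),\qquad q=p-\operatorname{rank}(X),\qquad d=\dim\{\Delta\in\mathcal D:\Delta D=0\},$$

and $\rho=u-q$. We have $\ker X^T\subseteq\ker D$, and $\|\Lambda^Tv\|=\|\Lambda_0^Tv\|$ for $v\in\ker D$. Therefore,

$$\rho=\dim X^T(\ker D)=\dim\Lambda_0^T(\ker D)\le r.\tag{3.2}$$

We call $u+q$ the *height* of $x$, and

$$\delta(x)=\tfrac12\,q\,(c-r+1+\rho)-d\tag{3.3}$$

its *defect*. With $s=k+r-(p-u)-2\rho$, the defect can also be written as

$$\delta(x)=\tfrac12q(q+1)-\bigl(d+\tfrac12qs\bigr).\tag{3.4}$$

The following normal form shows that $F$ is locally equivalent to a weighted homogeneous map, with no remainder term.

LEMMA 3.1. *Near a zero $x$ of $F$, there are analytic coordinates $(y,w,A,\Delta,C)$ such that $\|F\|\asymp\|y\|+\|Q\|$, where*

$$Q(A,\Delta,C)=CJ'C^T-U(A)^T\Delta\,U(A).\tag{3.5}$$

*Here, $y\in\mathbb R^{N-q(q+1)/2}$, $C\in\mathbb R^{q\times s}$, and $\Delta$ ranges over a $d$-dimensional space of symmetric $u\times u$-matrices. These three coordinates vanish at $x$. The matrix $J'$ is constant, symmetric and invertible, and $U(A)$ is an analytic $u\times q$-matrix of rank $q$.*

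*A zero near $x$ has the same height and defect as $x$ if $(\Delta,C)=0$. Otherwise it has smaller height.*

PROOF. We proceed in three steps.

*Step 1.* Let $t=p-u$. Choose an orthonormal basis of $\mathbb R^p$ adapted to the range and the kernel of the matrix $D$ at $x$. The orthogonal projections $P_1$ and $P_2$ on these spaces are polynomials in that matrix and thus lie in $\mathcal D$. Consequently, $\mathcal D$ is the direct sum of $P_1\mathcal DP_1$, an off-diagonal part, and $P_2\mathcal DP_2$. The last space has dimension $d$.

For nearby $D\in\mathcal D$, the $t\times t$-block $D_{11}$ is invertible, and
$$D^-=\operatorname{diag}(D_{11}^{-1},0)=P_1(P_1DP_1+P_2)^{-1}P_1\in\mathcal D.$$
The Schur complement $\Delta=D_{22}-D_{21}D_{11}^{-1}D_{12}$ is the nonzero block of $P_2(D-DD^-D)P_2\in P_2\mathcal DP_2$. Hence, $(D_{11},D_{21},\Delta)$ are coordinates on $\mathcal D$.

Let $G=G(D)$ be the lower block-triangular unipotent matrix with $GDG^T=\operatorname{diag}(D_{11},\Delta)$. Use the row blocks $X_1,X_2$ of $GX$ as coordinates in place of $X$. The blocks of $GFG^T$ are

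$$X_1JX_1^T-D_{11},\qquad X_2JX_1^T,\qquad X_2JX_2^T-\Delta.\tag{3.6}$$

*Step 2.* The matrix $X_1JX_1^T$ is invertible near $x$. Thus $J$ is nondegenerate on the $J$-orthogonal complement of the row space of $X_1$. At $x$, the rows of $X_2$ span a $\rho$-dimensional subspace of this complement on which $J$ vanishes. Extend a basis of the subspace to a Witt basis of the complement, that is, a basis with Gram matrix

$$J_1=\begin{pmatrix}0&I_\rho&0\\ I_\rho&0&0\\0&0&J'\end{pmatrix},$$

where $J'$ is invertible of size $s\times s$. By the Gram–Schmidt process, this basis continues to an analytic matrix $E(X_1)$ with $EJX_1^T=0$ and $EJE^T=J_1$. Write
$$X_2=YX_1+(A,B,\bar C)E,$$
with $A,B\in\mathbb R^{u\times\rho}$ and $\bar C\in\mathbb R^{u\times s}$. At $x$, the matrices $Y$, $B$ and $\bar C$ vanish and $A$ has rank $\rho$.

The map $X_1\mapsto X_1JX_1^T$ is a submersion, so the first block in (3.6) may replace $t(t+1)/2$ of the coordinates of $X_1$. The second block equals $Y(X_1JX_1^T)$. The third differs by $O(\|Y\|^2)$ from
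$$F'=AB^T+BA^T+\bar CJ'\bar C^T-\Delta.$$
It follows that $\|F\|\asymp\|X_1JX_1^T-D_{11}\|+\|Y\|+\|F'\|$.

*Step 3.* Choose an invertible analytic $u\times u$-matrix $R=R(A)$ such that $RA$ consists of $I_\rho$ followed by $q$ zero rows. Let $U(A)^T$ comprise the last $q$ rows of $R$. Partition $RB$ into row blocks $B_1,B_2$, partition $R\bar C$ into $C_1,C$, and let $\tilde\Delta=R\Delta R^T$. The blocks of $RF'R^T$ are

$$B_1+B_1^T+C_1J'C_1^T-\tilde\Delta_{11},\qquad B_2+CJ'C_1^T-\tilde\Delta_{21},\qquad Q(A,\Delta,C).\tag{3.7}$$

The first two may replace the symmetric part of $B_1$ and the matrix $B_2$ as coordinates. Let $y$ consist of these two blocks, of $Y$ and of the first block in (3.6). Its dimension is
$$\tfrac12\rho(\rho+1)+q\rho+ut+\tfrac12t(t+1)=N-\tfrac12q(q+1).$$
Collecting the remaining coordinates in $w$ yields the claimed form.

Finally, consider a nearby zero. Neither $u$ nor $q$ can increase, and $u$ decreases by $\operatorname{rank}(\Delta)$. If $\Delta=0$, then (3.7) gives $B_2=-CJ'C_1^T$. In this case $\operatorname{rank}(X)=t+\operatorname{rank}(A,B,\bar C)$ equals $t+\rho$ if and only if $C=0$. So the height is preserved exactly when $(\Delta,C)=0$.

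The number $d$ is the rank of the linear projection $M\mapsto PMP$ of $\mathcal D$, where $P$ projects on $\ker D$. As long as $u$ is constant, $P$ is continuous in $D$, and $d$ is locally constant. Thus the defect is preserved along with the height. □

For $z=(\Delta,C)$ and $\tau>0$, let $\tau\cdot z=(\tau^2\Delta,\tau C)$. Then $Q(A,\tau\cdot z)=\tau^2Q(A,z)$, and the scaling multiplies volumes by $\tau^{2\omega}$ with $\omega=d+qs/2$. Let $A_0$ be the value of $A$ at $x$. The next lemma is proven in the Appendix.

LEMMA 3.2. *Let $(\lambda',m')$ be the smallest order of $Q$ at its zeros $(A_0,z)$ with $z\ne0$, and set $\lambda'=\infty$ if there are none. The order of $Q$ at $(A_0,0)$ is $(\omega,1)$ if $\omega<\lambda'$, it is $(\lambda',m'+1)$ if $\omega=\lambda'$, and it is $(\lambda',m')$ if $\omega>\lambda'$.*

The two lemmas combine into a recursion for the orders of $F$.

PROPOSITION 3.3. *Let $x$ be a zero of $F$. Let $(\lambda',m')$ be the smallest order of $F$ at zeros of smaller height in a sufficiently small neighborhood of $x$, with $\lambda'=\infty$ if there are none. Then the order of $F$ at $x$ is*

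$$\begin{cases}(N-\delta(x),\,1),&\text{if }N-\delta(x)<\lambda',\\ (\lambda',\,m'+1),&\text{if }N-\delta(x)=\lambda',\\ (\lambda',\,m'),&\text{if }N-\delta(x)>\lambda'.\end{cases}$$

PROOF. By Lemma 3.1 and properties (a) and (b), the orders of $F$ near $x$ are those of $Q$, with $N-q(q+1)/2$ added to the first component. By (3.4), this shift takes $\omega$ to $N-\delta(x)$.

The nearby zeros of smaller height are those with $z\neq0$. The order of $Q$ is invariant under the scaling of $z$. Scaling $z$ to unit size and using (c) and compactness, we see that for $A$ near $A_0$ no such zero has smaller order than all zeros $(A_0,z)$ with $z\neq0$. Conversely, each of the latter can be scaled into any neighborhood of $x$. Now apply Lemma 3.2. □

COROLLARY 3.4. *Let $(\lambda,m)$ be the order of $F$ at $x$. Let $\delta^*$ be the largest defect of a zero in a sufficiently small neighborhood $O$ of $x$.*

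(i) *It holds that $\lambda=N-\delta^*$. Moreover, $m$ is at most the number of different heights of zeros in $O$ with defect $\delta^*$.*

(ii) *If $\mathcal D$ comprises all block-diagonal matrices for some partition, then $\delta^*\ge0$.*

PROOF. (i) We use induction on the height. The zeros in $O$ of the same height as $x$ have defect $\delta(x)$. The zeros of smaller height form a relatively open set, so by induction $N-\lambda'$ is the largest of their defects. Proposition 3.3 gives the formula for $\lambda$. It also shows that $m$ is equal to one or inherited from a zero of smaller height, unless $N-\delta(x)=\lambda'$. In that case $m=m'+1$, and $x$ contributes one additional height with defect $\delta^*$.

(ii) Apply Lemma 3.1 at a zero $x'$ of smallest height in $O$, and write $U=U(A_0)$. Then $Q(A_0,\cdot)$ vanishes only at the origin. Taking $C=0$ shows that $\Delta\mapsto U^T\Delta U$ is injective, so $d\le q(q+1)/2$.

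Suppose $qs>0$. The kernel of $D$ is spanned by vectors $v$ that are each supported in one block, and $vv^T\in\mathcal D$ for these. Choose such a $v$ with $U^Tv\ne0$, and choose $e\in\mathbb R^s$ with $e^TJ'e=\pm1$. Then $(\Delta,C)=(\pm vv^T,U^Tve^T)$ is a nontrivial zero, a contradiction. Hence $qs=0$, and $\delta(x')\ge0$ by (3.4). □

**4. Learning coefficients.** We now fix $\Lambda_0$ again. A parameter $\theta=(\Omega,\Lambda)$ with $\Sigma(\theta)=\Sigma_0$ determines the zero $(\Omega_0-\Omega,(\Lambda,\Lambda_0))$ of $F$, and we write $\delta(\theta)$ for its defect. Our general result reduces the learning coefficient to the ranks that enter (3.3).

THEOREM 4.1. *For every quadratic space $\mathcal D$, all $0\le r\le k\le p$ and generic $\Sigma_0$,*

$$2\ell=\frac{p(p+1)}2-\max\{\delta(\theta):\theta\in\Theta,\ \Sigma(\theta)=\Sigma_0\}.$$

*The order of $\Sigma(\cdot)-\Sigma_0$ at each of its zeros is given by the recursion in Proposition 3.3.*

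PROOF. The second claim is Lemma 2.3 with $w=\Lambda_0$. For the first, Corollary 3.4(i) leaves us to show that a defect attained arbitrarily close to a zero $x$ is also attained arbitrarily close to $x$ without changing $\Lambda_0$.

The zeros of $F$ are partitioned by their defect into finitely many semialgebraic sets. Hardt's theorem ([4], Theorem 9.3.2) gives a finite semialgebraic partition of the space of matrices $\Lambda_0$ such that, over each piece, the projection of the zero set to $\Lambda_0$ is topologically a product, compatibly with these sets. Outside a proper algebraic set, $\Lambda_0$ is interior to its piece. The product structure then gives the required statement. □

For diagonal errors, the maximum and the multiplicity can be found in all cases.

THEOREM 4.2. *Consider the factor analysis model with $p$ observed variables and $k$ factors, and let $0\le r\le k\le p$. For generic $\Sigma_0$ with $r$ factors, $\theta_0$ is extremal,*

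$$\ell=\tfrac14\min\{\,p(p+1),\ p(k+2)+r(p-k+1)\,\},$$

*and*

$$m=\begin{cases}p,&\text{if } r=0\text{ and }k=p-1,\\ 2,&\text{if }0<r<k\text{ and }(p-r)(p-k+1)=2p,\\ 1,&\text{otherwise.}\end{cases}$$

PROOF. By Lemma 2.3, we may compute the orders of $F$. We may also assume that all $r\times r$-minors of $\Lambda_0$ are nonzero, which is an open condition.

At a zero of $F$, the number $u$ counts the vanishing diagonal entries of $D$, and $d=u$. Any $u$ rows of $\Lambda_0$ have rank $\min(u,r)$, so (3.2) gives $\rho=\min(u,r)$. Thus the height is a strictly increasing function of $u$, and the defect is

$$g(u)=\tfrac12(c+1)\max(u-r,0)-u.\tag{4.1}$$

This function has $g(0)=0$, decreases strictly on $[0,r]$ and is linear on $[r,p]$. Unless $r=0$ and $c=1$, it follows that

$$g(u)<\max\{0,g(p)\}\qquad\text{for }0<u<p.\tag{4.2}$$

In the excepted case, $g$ vanishes identically.

By Corollary 3.4(i), every zero has $\lambda\ge N-\max\{0,g(p)\}$. The point $\theta_0$ has $u=p$, and both parts of the corollary together show that equality holds there. Since
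$$N-g(p)=\tfrac12\{p(k+2)+r(p-k+1)\},$$
we have found $\ell$. It remains to determine the largest $m$ among the zeros with this value of $\lambda$, and to see that it occurs at $\theta_0$.

If $g(p)\ne0$, then (4.2) shows that only one height has maximal defect. Hence $m=1$.

Suppose next that $g(p)=0$ and $r>0$. The maximal defect can occur only for $u=0$ and $u=p$. Thus $m\le2$, and $m=2$ is possible only at a zero with $D=0$.

- If $k>r$, then $\theta_0$ is the limit as $\tau\to0$ of the zeros with $\Lambda=(\Lambda_0,\tau e_1,0)$ and $D=\tau^2e_1e_1^T$. These have smaller height, and they have $\lambda=N$ by Corollary 3.4. The middle case of Proposition 3.3 gives $m=2$ at $\theta_0$.
- If $k=r$, then the zeros with $D=0$ have $\Lambda=\Lambda_0H$ with $H$ orthogonal. For generic $\Lambda_0$, the Jacobian of $\Sigma(\cdot)$ has maximal rank at these points. The constant rank theorem gives $m=1$.

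Finally, suppose $g(p)=0$ and $r=0$, that is, $k=p-1$. All zeros have defect zero. Since $D=\Lambda\Lambda^T$ is singular, $u\in\{1,\dots,p\}$, and so $m\le p$. At a zero with $u\ge2$, choose an index $i$ with $D_{ii}=0$ and a unit vector $e$ with $\Lambda e=0$. The matrices $\Lambda+\tau e_ie^T$ define nearby zeros at which $u$ is smaller by one. By induction and Proposition 3.3, the multiplicity at each zero is at least $u$. Hence $m=p$ at $\theta_0$. □

EXAMPLE 4.3. For $p=6$, the learning coefficients are as follows.

| | $r=0$ | $r=1$ | $r=2$ | $r=3$ |
|---|---|---|---|---|
| $k=0$ | $3$ | | | |
| $k=1$ | $9/2$ | $6$ | | |
| $k=2$ | $6$ | $29/4$ | $17/2$ | |
| $k=3$ | $15/2$ | $17/2$ | $19/2$ | $21/2$ |
| $k=4$ | $9$ | $39/4$ | $21/2$ | $21/2$ |

The rows with $k\le3$ are the values used in [9]. The entry for $k=4$ and $r=2$ has multiplicity two, and all others have multiplicity one.

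For $k=r$, Theorem 4.2 returns half the dimension of the model, which is $\min(N,N_r)$ with $N_r=p(r+1)-r(r-1)/2$; compare [15]. Subtracting two instances of (1.1) gives the rate at which superfluous factors are rejected.

COROLLARY 4.4. *Let $N_r<N$, let $\Sigma_0$ be generic with $r$ factors, and let the priors be as in Lemma 2.2. For $r<k\le p$, the Bayes factor of the model with $k$ factors against the model with $r$ factors is*

$$n^{-\gamma}(\log n)^{m-1}e^{O_p(1)},\qquad \gamma=\min\Bigl\{\frac{(k-r)(p-r)}4,\ \frac{N-N_r}2\Bigr\},$$

*where $m$ is as in Theorem 4.2.*

We turn to block-diagonal errors. The model in [7], Section 2, has two blocks of equal size.

PROPOSITION 4.5. *Let $\mathcal D$ comprise the block-diagonal matrices with blocks of sizes $p_1,\dots,p_b$. In both of the following cases, $\theta_0$ is extremal.*

(i) *If $r=0$, then*
$$\ell=\tfrac14\Bigl\{p(p+1)-\max\sum_{j}u_j(p-k-u_j)\Bigr\},$$
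*where the maximum is over integers $0\le u_j\le p_j$ with $\sum_ju_j\ge p-k$. The multiplicity is the number of values that $\sum_j u_j$ takes on the set of maximizers.*

(ii) *If $2p_j\le p-k-r$ for all $j$ and $\Sigma_0$ is generic, then $m=1$ and*
$$\ell=\tfrac14\Bigl\{\sum_jp_j(p_j+1)+pk+r(p-k+1)\Bigr\}.$$

PROOF. Let $u_j$ be the nullity of the $j$th block of $D$. Then $d=\sum_ju_j(u_j+1)/2$, and (3.3) becomes

$$2\delta=\sum_ju_j(c-r+\rho-u_j)-\rho(c-r+\rho+1).\tag{4.3}$$

(i) Here $\rho=0$, the height is $2u$, and $u\ge c$ because $D=\Lambda\Lambda^T$. Suppose $u>c$ and $u_j>0$. Then $u_j$ can be lowered by one through an arbitrarily small perturbation $\Lambda+\tau ve^T$, where $v$ is in the kernel of the $j$th block and $\Lambda e=0$. All feasible vectors $(u_j)$ therefore occur near $\theta_0$. Corollary 3.4 gives $\ell$ and the upper bound on $m$.

For the lower bound, let $(u_j)$ and $(u'_j)$ be maximizers, the first with the larger sum, and choose $j$ with $u_j>u_j'$. Lowering $u_j$ and raising $u_j'$ by one preserves feasibility. By concavity, it does not decrease the sum of the two objective values, so it again produces maximizers. We can thus descend in unit steps through maximizers from the largest sum to the smallest. By Proposition 3.3, each step adds one to the multiplicity.

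(ii) By assumption, (4.3) is strictly increasing in each integer $u_j\le p_j$. When $u_j=p_j$ for all $j$, raising $\rho-1$ to $\rho$ increases it by $k+r-2\rho\ge0$. Hence $\delta\le(p-r)(c+1)/2-\dim\mathcal D$, with equality only if $D=0$. All zeros with $D=0$ have $\rho=r$, attain this bound and have the same height. Apply Corollary 3.4(i) and Lemma 2.3. □

For two blocks, part (i) recovers the case of true rank zero in [2], after accounting for the parameters in $\Omega$. If $\mathcal D$ consists of the multiples of the identity and $k<p$, which is the model of [8], then every zero has $D=0$. The same argument as in part (ii) gives $\ell=\{pk+r(p-k+1)+2\}/4$ and $m=1$.

**5. Singular Wishart matrices and nonvanishing minors.** The exceptional set in Lemma 2.3 is not explicit, and loading matrices in applications often have many zeros. In this section, $\mathcal D$ is the space of diagonal matrices, and we give a direct argument under a condition that can be checked.

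For $k\ge p$, the Wishart density with $k$ degrees of freedom contains the factor $\det(M)^{(k-p-1)/2}$. For $k<p$ there is no density, but the same factor still bounds the mass of small balls. The proof follows the rows of the Choleski decomposition.

LEMMA 5.1. *Let $M$ be a symmetric $p\times p$-matrix with eigenvalues $\mu_1\ge\dots\ge\mu_p$. Uniformly in $M$ and $\varepsilon>0$,*

$$\operatorname{vol}\{\Lambda\in\mathbb R^{p\times k}:\|\Lambda\Lambda^T-M\|\le\varepsilon\}\lesssim\varepsilon^N\prod_{i=1}^p(|\mu_i|+\varepsilon)^{-(c+1)/2}.$$

PROOF. By orthogonal invariance, we may take $M$ diagonal. Assume that the set is nonempty, so that $\mu_p\ge-\varepsilon$. Let $j$ be the number of eigenvalues exceeding $4\varepsilon$. For $i\le j$, the Gram matrix of the first $i$ rows of $\Lambda$ is at least $\frac34\operatorname{diag}(\mu_1,\dots,\mu_i)$. In particular, $j\le k$.

We integrate over one row at a time. Split row $i$ into its component in the span of the first $i'=\min(i-1,j)$ rows and an orthogonal remainder. The inner products with these rows form a vector of length at most $\varepsilon$. So the first component has squared length at most $\varepsilon$ and lies in a set of volume $\lesssim\varepsilon^{i'}\prod_{h\le i'}\mu_h^{-1/2}$.

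For $i\le j$, the remainder lies in $\mathbb R^{k-i+1}$ and has squared length in $[\mu_i-2\varepsilon,\mu_i+\varepsilon]$. This shell has volume $\lesssim\varepsilon\mu_i^{(k-i-1)/2}$. For $i>j$, the remainder lies in a ball of radius $\sqrt{5\varepsilon}$ in $\mathbb R^{k-j}$.

In the product of these bounds, $\mu_h$ with $h\le j$ has exponent $(k-h-1)/2-(p-h)/2=-(c+1)/2$. The exponent of $\varepsilon$ is
$$\tfrac12j(j+1)+\tfrac12(p-j)(k+j)=N-\tfrac12(p-j)(c+1).$$
Since $|\mu_i|+\varepsilon\asymp\varepsilon$ for $i>j$, the claim follows. □

THEOREM 5.2. *Suppose that $k\le p-2$ and that every set of $p-k-1$ rows of $\Lambda_0$ has rank $r$. Then $\theta_0$ is extremal, $m=1$, and*
$$\ell=\tfrac14\{p(k+2)+r(p-k+1)\}.$$

PROOF. Write $W_0=\Lambda_0\Lambda_0^T$, and suppose that $\|\Lambda\Lambda^T-W_0-D\|\le\varepsilon$. Let $L=\{i:D_{ii}>\varepsilon\}$. The $L\times L$-submatrix of $\Lambda\Lambda^T$ is positive definite, so $|L|\le k$.

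For $i\notin L$, the rows of $\Lambda_0$ outside $L\cup\{i\}$ have rank $r$. Hence there is a vector $v$ with $v_i=1$, $v_L=0$ and $\Lambda_0^Tv=0$, which we may choose to depend only on $L$ and $i$. Then
$$0\le v^T\Lambda\Lambda^Tv\le v^TDv+\varepsilon\|v\|^2\le D_{ii}+2\varepsilon\|v\|^2.$$
It follows that $D+K\varepsilon I_p\succeq\varepsilon I_p$ for a constant $K\ge1$ that depends only on $\Lambda_0$.

Choose a set $I$ of $r$ indices outside $L$ for which the corresponding minor of $\Lambda_0$ is nonzero. Let $\mu_i$ be the eigenvalues of $W_0+D$. By the Binet–Cauchy theorem,

$$\prod_i(|\mu_i|+\varepsilon)\gtrsim\det(W_0+D+K\varepsilon I_p)\gtrsim\prod_{i\notin I}(D_{ii}+K\varepsilon)\ge\varepsilon^{p-r-|L|}\prod_{i\in L}D_{ii}.$$

Apply Lemma 5.1 and integrate over $D$. Each $D_{ii}$ with $i\notin L$ ranges over an interval of length $O(\varepsilon)$. Since $c\ge2$, each $i\in L$ contributes
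$$\int_\varepsilon^\infty t^{-(c+1)/2}\,dt\asymp\varepsilon^{1-(c+1)/2}.$$
Summing over $L$, we obtain

$$\operatorname{vol}\{(D,\Lambda):\|\Lambda\Lambda^T-W_0-D\|\le\varepsilon\}\lesssim\varepsilon^{N+p-(p-r)(c+1)/2}.\tag{5.1}$$

The exponent equals $\{p(k+2)+r(p-k+1)\}/2$.

It remains to show that every neighborhood of $\theta_0$ contributes this much. We use the subset on which $\|D\|\le\varepsilon/2$ and $\|\Lambda\Lambda^T-W_0\|\le\varepsilon/2$. The first condition gives a volume $\asymp\varepsilon^p$. For the second, diagonalize $W_0$ with its positive eigenvalues first. The Gram map of the first $r$ rows of $\Lambda$ is a submersion, which gives the factor $\varepsilon^{r(r+1)/2}$. Each other row may have a component of size $\asymp\varepsilon$ in the span of these rows and a component of size $\asymp\sqrt\varepsilon$ orthogonal to it. The total exponent is $p+r(r+1)/2+(p-r)(k+r)/2$, which agrees with (5.1). □

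The rank condition holds if $p>k+r$ and all $r\times r$-minors of $\Lambda_0$ are nonzero. It also holds if each variable loads on a single factor and each factor has at least $k+2$ indicators.

The condition cannot be dropped. For $k=r=1$ it asks for three nonzero loadings. With exactly two, the off-diagonal equations are locally equivalent to $p-1$ independent ones, and $\ell=p-1/2$ instead of $p$.

**6. Conclusion.** We have determined the learning coefficients of factor analysis models at generic covariance matrices, for any numbers of observed variables, true factors and fitted factors. Theorem 4.2 supplies all the constants needed to compute the singular information criterion of [9] for these models. It also gives a simple rule: until the saturated value is reached, each superfluous factor lowers the log marginal likelihood by $(p-r)\log(n)/4$. Counting parameters would charge $(p-k+1)\log(n)/2$ for the $k$th factor, which is nearly twice as much when $p$ is large.

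Some questions remain. For block-diagonal errors, Theorem 4.1 holds for all block sizes, but we have evaluated its maximum only in the cases of Proposition 4.5. We have not classified the learning coefficients at nongeneric loading matrices that violate the condition of Theorem 5.2. Finally, our results keep $p$ fixed. The high-dimensional setting raised at the end of [7] would require tracking how the constants in Lemma 5.1 and Theorem 5.2 depend on $p$.

## APPENDIX

**A.1. Proof of Lemma 2.3.** We apply Hironaka's theorem [10] to the polynomial given by the sum of squares of the components of $f$. It yields a nonsingular real algebraic variety $M$ and a proper surjective morphism $\pi$ from $M$ to the domain of $f$, which is an isomorphism over $\{f\ne0\}$. The preimage of $\{f=0\}$ is a finite union of smooth hypersurfaces with normal crossings.

Suppose that the hypersurfaces through a point of $M$ have local equations $y_1,\dots,y_j$. These are part of a coordinate system, and

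$$\|f\circ\pi\|\asymp\prod_{i\le j}|y_i|^{\alpha_i},\qquad|\det d\pi|\asymp\prod_{i\le j}|y_i|^{\beta_i},\tag{A.1}$$

with integers $\alpha_i>0$ and $\beta_i\ge0$. Assign to the point the pair that consists of $\min_i(\beta_i+1)/\alpha_i$ and the number of indices attaining the minimum. By a change of variables and the compactness of $\pi^{-1}(x)$, the order of $f$ at $x$ is the smallest of these pairs over $\pi^{-1}(x)$; see [13, 17].

Let $\varpi$ be $\pi$ followed by the projection $(v,w)\mapsto w$. Consider the restrictions of $\varpi$ to $M$ and to the finitely many intersections of the hypersurfaces. By the semialgebraic Sard theorem ([4], Theorem 9.6.2), their critical values lie in a proper algebraic set. Fix $w$ outside this set.

At any point of $M_w=\varpi^{-1}(w)$, the functions $y_1,\dots,y_j$ and the components of $\varpi$ have independent differentials. We complete them to coordinates $(y,y',\varpi)$, in which $\pi$ has the form $(\pi_\varpi(y,y'),\varpi)$. The Jacobian determinant of $\pi$ is then that of $\pi_\varpi$. Thus $M_w$ is a manifold, the map $\pi_w$ is proper and is an isomorphism over $\{f(\cdot,w)\ne0\}$, and (A.1) holds for $f(\cdot,w)$ and $\pi_w$ with the same exponents. Since $\pi_w^{-1}(v)=\pi^{-1}(v,w)$, the two orders agree. □

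**A.2. Proof of Lemma 3.2.** If $z$ has no coordinates, then $Q=0$ and $\omega=0$, and the claim is trivial. Otherwise let $|z|=\max(\|\Delta\|^{1/2},\|C\|)$ and $\mathcal A=\{z:1/2\le|z|\le1\}$. For a small neighborhood $O$ of $A_0$, put
$$V(\varepsilon)=\operatorname{vol}\{(A,z)\in O\times\mathcal A:\|Q(A,z)\|\le\varepsilon\}.$$
The function $V$ is bounded, and it is a positive constant for large $\varepsilon$.

If $\lambda'=\infty$, then $V$ vanishes for small $\varepsilon$. If $\lambda'<\infty$, then
$$V(\varepsilon)\asymp\varepsilon^{\lambda'}(1+|\log\varepsilon|)^{m'-1}\qquad(0<\varepsilon\le1).$$
Here, the upper bound follows from (c) and the compactness of $\mathcal A$. The lower bound holds because, by scaling, the order $(\lambda',m')$ is attained in the interior of $\mathcal A$.

Up to a null set, $\{|z|\le1\}$ is the union of the shells $2^{-j}\cdot\mathcal A$ with $j\ge0$. By homogeneity,

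$$\operatorname{vol}\{(A,z):A\in O,\ |z|\le1,\ \|Q\|\le\varepsilon\}=\sum_{j\ge0}4^{-j\omega}\,V(4^j\varepsilon).$$

The terms with $4^j\varepsilon>1$ sum to a quantity $\asymp\varepsilon^\omega$. If $\lambda'=\infty$, then the other terms sum to $O(\varepsilon^\omega)$. If $\lambda'<\infty$, their sum is comparable to
$$\varepsilon^{\lambda'}\sum_{j:\,4^j\varepsilon\le1}4^{j(\lambda'-\omega)}\bigl(1+|\log(4^j\varepsilon)|\bigr)^{m'-1}.$$
This is $\asymp\varepsilon^\omega$ if $\omega<\lambda'$, it is $\asymp\varepsilon^{\lambda'}|\log\varepsilon|^{m'}$ if $\omega=\lambda'$, and it is $\asymp\varepsilon^{\lambda'}|\log\varepsilon|^{m'-1}$ if $\omega>\lambda'$. By scaling, the same estimates hold with $\{|z|\le\tau\}$ in place of $\{|z|\le1\}$, for every $\tau>0$. □
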